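\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Link}{Link}
\newcommand{\cspan}{\overline{\operatorname{Span}}}

\begin{document}

\title[Universal C$^{\ast}$-algebras from graph products: a short proof]{Universal C$^{\ast}$-algebras from graph products: a short proof by subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Klisse's universal properties for the C$^{\ast}$-algebra obtained by adjoining to a reduced graph product the projections onto the words that start in a given vertex. The subordination formula of free probability, which we prove directly, shows that the desired homomorphism is completely positive on a generating operator system. Arveson's extension theorem then finishes the argument. No gauge actions, filtrations or Hilbert modules are involved. The same argument characterizes when these algebras are nuclear or exact.
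\end{abstract}

\maketitle

\section*{Introduction}

Voiculescu's reduced free product \cite{Voiculescu85} is defined by its action on a particular Hilbert space, and so it is usually hard to construct homomorphisms out of it. The same is true of reduced graph products, the operator-algebraic counterparts of Green's graph products of groups \cite{Green90}. These were developed by Caspers and Fima \cite{CaspersFima17}; see also \cite{Mlotkowski04, SpeicherWysoczanski16}. Klisse \cite{Klisse25} showed that, after finitely many projections are adjoined, a reduced graph product can be described by generators and relations.

Let $\Gamma$ be a finite simplicial graph, and attach to each vertex $v$ a unital C$^{\ast}$-algebra $A_v$ with a GNS-faithful state $\omega_v$. The reduced graph product of $\mathbf{A}=(A_v)_{v\in V\Gamma}$ acts on a Fock space $\cH_\Gamma$. Let $Q_v$ be the projection onto the part of $\cH_\Gamma$ that belongs to words starting in $v$. Klisse's algebra $\fA(\mathbf{A},\Gamma)$, which we abbreviate to $\fA_\Gamma$, is generated by the graph product and these projections. Each induced subgraph $\Lambda\subseteq\Gamma$ gives a subalgebra $\fA_\Lambda\subseteq\fA_\Gamma$, and we write $T_v:=\fA_{\{v\}}$. Our purpose is to give a simple proof of the main theorem of \cite{Klisse25}, which is Theorem 1 there.

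\begin{introtheorem}[{Theorem \ref{Universal1} and Theorem \ref{Universal2}}]\label{Intro1}
Let $\Gamma$ and $(A_v,\omega_v)_{v\in V\Gamma}$ be as above, and let $D$ be a unital C$^{\ast}$-algebra.
\begin{enumerate}
\item Fix $v_0\in V\Gamma$. Suppose that the unital $\ast$-homomorphisms $\kappa_1:\fA_{\Star(v_0)}\to D$ and $\kappa_2:\fA_{\Gamma\setminus\{v_0\}}\to D$ agree on $\fA_{\Link(v_0)}$, and that $\kappa_1(Q_{v_0})\kappa_2(Q_v)=0$ for each vertex $v$ outside $\Star(v_0)$. Then they extend to a $\ast$-homomorphism $\phi:\fA_\Gamma\to D$.
\item Assume that every $A_v$ is nuclear. Suppose that $\kappa_v:T_v\to D$, $v\in V\Gamma$, are unital $\ast$-homomorphisms such that $\kappa_v$ and $\kappa_w$ have commuting images for $(v,w)\in E\Gamma$, and $\kappa_v(Q_v)\kappa_w(Q_w)=0$ for $(v,w)\in E\Gamma^c$. Then they extend to a $\ast$-homomorphism $\phi:\fA_\Gamma\to D$.
\end{enumerate}
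In both cases $\phi$ is surjective if the images of the given maps generate $D$.
\end{introtheorem}

The proof in \cite{Klisse25} adapts Katsura's method \cite{Katsura04}. It puts products of creation, diagonal and annihilation operators into normal form, builds a family of subalgebras indexed by tuples of integers, and identifies the smallest of them with algebras of compact operators on Hilbert modules. It then climbs back to $\fA_\Gamma$ by a nested induction through extensions and fixed-point algebras of a torus action.

We instead prove a single inequality. Write $\fA_1$, $\fA_2$ and $B$ for the algebras of $\Star(v_0)$, $\Gamma\setminus\{v_0\}$ and $\Link(v_0)$, and $\E_1$, $\E_2$ and $\E$ for the conditional expectations onto them. By Pisier's linearization argument \cite{Pisier96}, it is enough to show that $x_1+x_2\geq0$ implies $\kappa_1(x_1)+\kappa_2(x_2)\geq0$ for matrices $x_i$ over $\fA_i$. If $x=x_1+x_2$ is positive and invertible, freeness over $B$ gives
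\[
x=S_1+S_2-S,\qquad\text{where } S_i:=\E_i(x^{-1})^{-1},\quad S:=\E(x^{-1})^{-1}.
\]
With $q:=\kappa_1(Q_{v_0})$ this leads to
\[
\kappa_1(x_1)+\kappa_2(x_2)=\big(\kappa_1(S_1)-\kappa_1(S)(1-q)\big)+\big(\kappa_2(S_2)-\kappa_2(S)q\big).
\]
The relations in the theorem imply that each bracket is a positive operator minus one of its Schur complements. Both brackets are therefore positive.

Apart from \cite{Klisse25}, the closest earlier work is that of Hasegawa. For reduced amalgamated free products, the statement of our extension criterion (Proposition \ref{Extension}) is contained in \cite[Corollary 4.2.3]{Hasegawa19}, where it comes from a Cuntz--Pimsner model and the gauge-invariant uniqueness theorem. We do not use that result. The freeness of $\fA_1$ and $\fA_2$ is an instance of the decomposition of graph products in \cite[Section 2]{CaspersFima17}. The formula for $x$ is the subordination formula of Voiculescu and Biane \cite{Voiculescu93, Biane98, Voiculescu00}, and our proof of it is a variant of Voiculescu's arguments with derivations \cite{Voiculescu99, Voiculescu00}. Bounding free sums with matrix coefficients by means of resolvents goes back to Lehner \cite{Lehner99}; see \cite[Section 4.2]{BKNPW26} for related operator inequalities on graph Fock spaces. To our knowledge, two points are new: the extension criterion follows in a few lines from subordination, and Klisse's relations imply its hypothesis (Lemma \ref{PingPong}).

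The criterion is unaffected by tensoring with an auxiliary C$^{\ast}$-algebra, so it also gives \cite[Theorem 2]{Klisse25}.

\begin{introtheorem}[{Theorem \ref{Approximation}}]\label{Intro2}
The C$^{\ast}$-algebra $\fA_\Gamma$ is nuclear (resp.\ exact) precisely when all the $A_v$ are.
\end{introtheorem}

Inductions over the same decomposition, based on known permanence theorems for amalgamated free products, appear in \cite[Corollary 2.17]{CaspersFima17} for exactness and in \cite[Proposition 3.1]{Hoshino26} for the nuclearity of graph products of matrix algebras with pure states. The results of \cite{Klisse25} on ideals, simplicity and traces do not depend on the universal property and are not treated here.

\vspace{3mm}

\noindent\emph{Structure}. Section \ref{sec:Prelim} fixes notation and recalls the construction of $\fA_\Gamma$. Section \ref{sec:Main} contains the proof of Theorem \ref{Intro1}, and Section \ref{sec:Applications} that of Theorem \ref{Intro2}.

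\section{Preliminaries and Notation}\label{sec:Prelim}

\subsection{General Notation}\label{subsec:General}

For a projection $p$ we put $p^\perp:=1-p$. Tensor products of C$^{\ast}$-algebras are minimal unless marked otherwise. We need two textbook facts on unital completely positive (u.c.p.) maps; see \cite[Theorems 7.5 and 3.18]{Paulsen02}.
\begin{itemize}
\item \emph{Arveson's extension theorem.} A u.c.p.\ map from an operator system in a unital C$^{\ast}$-algebra $A$ to $\cB(\cH)$ has a u.c.p.\ extension to $A$.
\item \emph{Multiplicative domains.} If $\phi$ is a u.c.p.\ map on $A$, the elements $a$ with $\phi(a^*a)=\phi(a)^*\phi(a)$ and $\phi(aa^*)=\phi(a)\phi(a)^*$ form a C$^{\ast}$-subalgebra on which $\phi$ is a $\ast$-homomorphism.
\end{itemize}
Where nuclearity or exactness is assumed, we also use the usual permanence properties \cite[Chapters 9 and 10]{BrownOzawa08}. Both classes are closed under quotients, split extensions and minimal tensor products. Exactness passes to subalgebras, and nuclearity passes to extensions and to ranges of conditional expectations.

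\subsection{Graphs}

Graphs are finite, undirected and without loops, and subgraphs are induced. We write $V\Gamma$ and $E\Gamma$ for the sets of vertices and edges, and $E\Gamma^c$ for the set of pairs of distinct non-adjacent vertices. The neighbours of $v$ span the subgraph $\Link(v)$, and together with $v$ they span $\Star(v)$. Complete subgraphs are called \emph{cliques}.

A word $(u_1,\dots,u_n)$ in the vertices is \emph{reduced} if any two occurrences of a letter $u$ are separated by a letter outside $\Star(u)$. A \emph{shuffle} interchanges two consecutive letters that are adjacent in $\Gamma$; it preserves reducedness. A reduced word \emph{starts} (resp.\ \emph{ends}) \emph{in $u$} if shuffles can bring an occurrence of $u$ to the first (resp.\ last) position.

\subsection{Graph Products of C$^{\ast}$-algebras}\label{subsec:GraphProducts}

We recall the construction from \cite[Section 2]{CaspersFima17}. View $A_v$ as acting on its GNS space $\cH_v$, with cyclic vector $\xi_v$, and set $\cH_v^\circ:=\cH_v\ominus\mathbb{C}\xi_v$. The Fock space $\cH_\Gamma$ is the direct sum of the spaces $\cH_{u_1}^\circ\otimes\dots\otimes\cH_{u_n}^\circ$ over all reduced words up to shuffles, where the empty word contributes $\mathbb{C}\Omega$. For a subgraph $\Lambda$, concatenation of words gives a unitary
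\begin{equation}\label{eq:Factorization}
\cH_\Lambda\otimes\cH(\Lambda)\cong\cH_\Gamma,
\end{equation}
where $\cH(\Lambda)\subseteq\cH_\Gamma$ is the sum over the words that start in no vertex of $\Lambda$. Taking $\Lambda=\{v\}$, we let $\cB(\cH_v)$ act on $\cH_\Gamma$ through the first factor. The actions of adjacent vertices commute.

Under this action, the projection onto $\cH_v^\circ$ becomes the projection $Q_v$ from the introduction, and we use the same symbol for both. A word can start in two distinct letters only if they are adjacent, so $Q_vQ_w=0$ for $(v,w)\in E\Gamma^c$. By definition, $\fA_\Gamma$ is the unital C$^{\ast}$-algebra generated by the algebras
\[
T_v=C^*(A_v,Q_v)=A_v+\cK(\cH_v),\qquad v\in V\Gamma.
\]
It is thus itself a reduced graph product, namely that of the $T_v$ with the vector states of the $\xi_v$. If $\Gamma$ is complete, then $\cH_\Gamma=\bigotimes_v\cH_v$ and $\fA_\Gamma=\bigotimes_vT_v$. Let $T_v^\circ$ be the kernel of the vector state on $T_v$. Since $Q_v^\perp\in T_v$ projects onto $\mathbb{C}\xi_v$,
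\begin{equation}\label{eq:RankOne}
Q_v^\perp aQ_v^\perp=0\qquad\text{for } a\in T_v^\circ.
\end{equation}

A \emph{reduced operator of type} $(u_1,\dots,u_n)$ is a product $a_1\cdots a_n$ with $a_j\in T_{u_j}^\circ$, where the word is reduced. We count $1$ as a reduced operator of empty type. The reduced operators span a dense subspace of $\fA_\Gamma$, because in a non-reduced product two factors can be brought together, multiplied and centred again.

For a subgraph $\Lambda$, the unitary \eqref{eq:Factorization} identifies $\fA_\Lambda$ with the unital subalgebra of $\fA_\Gamma$ generated by the $T_v$, $v\in V\Lambda$. Let $x$ be a reduced operator whose type contains a letter outside $\Lambda$. By repeatedly splitting off letters of $\Lambda$ on the right, we can write
\begin{equation}\label{eq:Splitting}
x=x'b,\qquad b\in\fA_\Lambda,
\end{equation}
where $x'$ is a reduced operator whose type is non-empty and ends in no vertex of $\Lambda$. For $\eta\in\cH_\Lambda$ the vector $x'\eta=x'\Omega\otimes\eta$ is orthogonal to $\cH_\Lambda$. Hence compression to $\cH_\Lambda$ is a conditional expectation $\E_\Lambda:\fA_\Gamma\to\fA_\Lambda$ which \emph{annihilates every reduced operator whose type contains a letter outside $\Lambda$}.

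\begin{lemma}\label{Vertex}
The algebra $T_v$ is nuclear (resp.\ exact) if and only if $A_v$ is.
\end{lemma}

\begin{proof}
Put $\cK:=\cK(\cH_v)$. The ``if'' direction holds because $T_v$ is a quotient of the split extension $\{(a,a+k)\mid a\in A_v,\ k\in\cK\}$ of $A_v$ by $\cK$. Conversely, exactness passes to $A_v\subseteq T_v$. If $T_v$ is nuclear, then so is $A_v/(A_v\cap\cK)\cong T_v/\cK$. The ideal $A_v\cap\cK$ consists of compact operators and is nuclear too, so $A_v$ is nuclear.
\end{proof}

\section{Main Argument}\label{sec:Main}

The first two subsections do not involve graphs. They take place in the following setting.

\begin{definition}
Let $\fA$ be a unital C$^{\ast}$-algebra. A \emph{free decomposition} of $\fA$ consists of C$^{\ast}$-subalgebras $\fA_1,\fA_2$ that generate $\fA$, a C$^{\ast}$-subalgebra $B$ with $1\in B\subseteq\fA_1\cap\fA_2$, and conditional expectations $\E_i:\fA\to\fA_i$ and $\E:\fA\to B$ with $\E\circ\E_i=\E$, subject to the following condition. With $\fA_i^\circ:=\fA_i\cap\ker\E$,
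\begin{equation}\label{eq:Free}
\E_i(\fA_{i_1}^\circ\cdots\fA_{i_n}^\circ)=0\qquad\text{whenever } n\geq1\text{ and } i_1\neq i_2\neq\dots\neq i_n\neq i.
\end{equation}
\end{definition}

In particular, $\E$ vanishes on all alternating products $\fA_{i_1}^\circ\cdots\fA_{i_n}^\circ$. If $C$ is a unital C$^{\ast}$-algebra, then tensoring the algebras with $C$ and the expectations with $\mathrm{id}_C$ gives a free decomposition of $\fA\otimes C$. Indeed, $(\fA_i\otimes C)^\circ$ is the image of $\fA_i\otimes C$ under $\mathrm{id}-\E\otimes\mathrm{id}_C$, so it is the closed span of the elements $a\otimes c$ with $a\in\fA_i^\circ$, $c\in C$.

\subsection{Subordination}

\begin{lemma}\label{Subordination}
Fix a free decomposition of $\fA$, and let $x_1\in\fA_1$, $x_2\in\fA_2$ be such that $x:=x_1+x_2$ is positive and invertible. Set $S_i:=\E_i(x^{-1})^{-1}$ and $S:=\E(x^{-1})^{-1}$. Then there are $b_1,b_2\in B$ with
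\[
S_1=x_1+b_1,\qquad S_2=x_2+b_2,\qquad S=b_1+b_2.
\]
\end{lemma}

\begin{proof}
We start with an algebraic identity.

\vspace{2mm}

\emph{Claim}. Let $i_1,\dots,i_n\in\{1,2\}$ be arbitrary labels and let $c_j\in\fA_{i_j}$. For $0\leq j\leq n$ put $f_j:=\E_1(c_1\cdots c_j)\,\E(c_{j+1}\cdots c_n)$. Then
\[
\sum_{j:\,i_j=2}(f_j-f_{j-1})=0.
\]

\emph{Proof of the claim}. We use induction on $n$. For $n=1$ the sum is empty, or it equals $\E_1(c_1-\E(c_1))$ with $c_1\in\fA_2$, which is zero by \eqref{eq:Free}. Let $n\geq2$. By multilinearity we may assume that each $c_j$ lies in $B$ or in $\fA_{i_j}^\circ$.
\begin{itemize}
\item \emph{Case 1}: $i_j=i_{j+1}$ for some $j$. The terms with indices $j$ and $j+1$ are both absent, or they add up to $f_{j+1}-f_{j-1}$. So the sum is unchanged when $c_j,c_{j+1}$ are replaced by their product, and the induction hypothesis applies.
\item \emph{Case 2}: $c_j\in B$ for some $j$. Then $f_j=f_{j-1}$, since $\E_1$ and $\E$ are $B$-bimodule maps. So the sum does not depend on the label $i_j$, and we may choose this label to arrive at Case 1.
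\item \emph{Case 3}: The labels alternate and $c_j\in\fA_{i_j}^\circ$ for all $j$. Then \eqref{eq:Free} gives $f_0=\dots=f_{n-1}=0$. The term $f_n$ occurs only if $i_n=2$, and then it vanishes as well.
\end{itemize}
This proves the claim.

\vspace{2mm}

After rescaling we may assume $x\leq1$. Then $R:=x^{-1}\geq1$, so $S_i$ and $S$ are well defined, positive and invertible. Put $z_1:=1-x_1$, $z_2:=-x_2$ and $z:=z_1+z_2=1-x$. Then $\|z\|<1$ and $R=\sum_{k\geq0}z^k$. Apply the claim with $c_j=z_{i_j}$ and add over all $2^n$ choices of labels to get
\[
\sum_{k+l=n-1}\big(\E_1(z^kx_2)\,\E(z^l)-\E_1(z^k)\,\E(x_2z^l)\big)=0.
\]
The double series over all $k,l\geq0$ converges absolutely, so summing over $n$ yields
\[
\E_1(Rx_2)\,\E(R)=\E_1(R)\,\E(x_2R).
\]
In other words, $\E_1(Rx_2)=\E_1(R)b_1$ with $b_1:=\E(x_2R)S\in B$. Therefore
\[
1=\E_1(Rx_1)+\E_1(Rx_2)=\E_1(R)(x_1+b_1),
\]
that is, $S_1=x_1+b_1$. By symmetry, $S_2=x_2+b_2$ with $b_2:=\E(x_1R)S$. Finally, $b_1+b_2=\E(xR)S=S$.
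\end{proof}

\subsection{An Extension Criterion}

\begin{proposition}\label{Extension}
Fix a free decomposition of $\fA$. Let $\kappa_i:\fA_i\to D$, $i=1,2$, be unital $\ast$-homomorphisms into a unital C$^{\ast}$-algebra which have the same restriction $\kappa$ to $B$. Suppose that $p_1,p_2\in D$ are projections with $p_1+p_2=1$ that commute with $\kappa(B)$ and satisfy
\begin{equation}\label{eq:Compression}
p_i\kappa_i(a)p_i=\kappa(\E(a))p_i\qquad\text{for } a\in\fA_i,\ i=1,2.
\end{equation}
Then $\kappa_1$ and $\kappa_2$ extend to a $\ast$-homomorphism $\fA\to D$.
\end{proposition}

\begin{proof}
Let $x_i$, $S_i$ and $S$ be as in Lemma \ref{Subordination}, and put $s_i:=\kappa_i(S_i)$ and $s:=\kappa(S)$. Since $\E(S_i^{-1})=S^{-1}$, the relation \eqref{eq:Compression} gives $p_is_i^{-1}p_i=s^{-1}p_i$. The self-adjoint element $t_i:=s_i-sp_i$ therefore satisfies
\[
t_is_i^{-1}t_i=s_i-2sp_i+s(p_is_i^{-1}p_i)s=t_i,
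\]
and so it is positive. By Lemma \ref{Subordination},
\[
\kappa_1(x_1)+\kappa_2(x_2)=s_1+s_2-\kappa(b_1+b_2)=s_1+s_2-s=t_1+t_2\geq0.
\]
If $x_1+x_2$ is only assumed positive, we reach the same conclusion by replacing $x_1$ with $x_1+\varepsilon1$ and letting $\varepsilon\downarrow0$. Applying this to $\pm(x_1,x_2)$ shows that $x_1+x_2=0$ forces $\kappa_1(x_1)+\kappa_2(x_2)=0$. Hence
\[
x_1+x_2\longmapsto\kappa_1(x_1)+\kappa_2(x_2)
\]
is a well-defined unital positive map on the operator system $\fA_1+\fA_2$. All hypotheses persist after tensoring with $M_n(\mathbb{C})$, so this map is completely positive.

Represent $D$ faithfully and unitally on a Hilbert space $\cH$, and let $\phi:\fA\to\cB(\cH)$ be a u.c.p.\ extension given by Arveson's theorem. The multiplicative domain of $\phi$ contains $\fA_1$ and $\fA_2$, so it is all of $\fA$. Thus $\phi$ is a $\ast$-homomorphism. Its image is generated by the images of $\kappa_1$ and $\kappa_2$ and lies in $D$.
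\end{proof}

\subsection{Universality}\label{subsec:Universality}

We return to the algebra $\fA_\Gamma$. Fix a vertex $v_0$ and set
\[
\Gamma_1:=\Star(v_0),\qquad\Gamma_2:=\Gamma\setminus\{v_0\},\qquad\fA_i:=\fA_{\Gamma_i},\qquad B:=\fA_{\Link(v_0)}.
\]
Let $\E_i:=\E_{\Gamma_i}$ and $\E:=\E_{\Link(v_0)}$ be the expectations from Subsection \ref{subsec:GraphProducts}.

\begin{theorem}\label{Universal1}
Let $\kappa_i:\fA_i\to D$, $i=1,2$, be unital $\ast$-homomorphisms into a unital C$^{\ast}$-algebra. Suppose that they agree on $B$ and that $\kappa_1(Q_{v_0})\kappa_2(Q_v)=0$ for each vertex $v$ outside $\Star(v_0)$. Then they extend to a $\ast$-homomorphism from $\fA_\Gamma$ onto the C$^{\ast}$-algebra generated by their images.
\end{theorem}

We have to check the hypotheses of Proposition \ref{Extension}. Let $X_i$ be the set of reduced operators whose type is a non-empty word in $\Gamma_i$ that ends in no vertex of $\Link(v_0)$. By \eqref{eq:Splitting}, the set $B\cup X_iB$ has dense span in $\fA_i$. Since $\E(X_iB)=0$, it follows that
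\begin{equation}\label{eq:Kernel}
\fA_i^\circ:=\fA_i\cap\ker\E=\cspan(X_iB).
\end{equation}
The only possible type in $X_1$ is $(v_0)$, so $X_1=T_{v_0}^\circ$. If $(u_1,\dots,u_n)$ is a type that occurs in $X_2$, then $u_n$ lies outside $\Star(v_0)$. Moreover, with $u_0:=u_{n+1}:=v_0$, the following holds.
\begin{itemize}
\item[$(\ast)$] For each $0\leq j\leq n$ there is a least $k$ with $j<k\leq n+1$ and $(u_j,u_k)\notin E\Gamma$. It satisfies $u_k\neq u_j$.
\end{itemize}
Indeed, a later non-adjacent letter is provided by $u_n$ if $j=0$, by $u_{n+1}$ if $u_j$ lies outside $\Star(v_0)$, and by the definition of $X_2$ if $u_j$ lies in $\Link(v_0)$. The first such letter differs from $u_j$ because $(u_0,\dots,u_{n+1})$ is reduced.

\begin{lemma}\label{Freeness}
The algebras $\fA_1,\fA_2,B$ and the expectations $\E_1,\E_2,\E$ form a free decomposition of $\fA_\Gamma$.
\end{lemma}

\begin{proof}
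The algebras $\fA_1$ and $\fA_2$ generate $\fA_\Gamma$, and $\E\circ\E_i=\E$ holds on reduced operators. Let $i_1\neq\dots\neq i_n\neq i$. Using \eqref{eq:Kernel} and $B\fA_{i_j}^\circ\subseteq\fA_{i_j}^\circ$ from left to right, we find
\[
\fA_{i_1}^\circ\cdots\fA_{i_n}^\circ\subseteq\cspan(X_{i_1}\cdots X_{i_n}B).
\]
If $\mathbf{w}_1,\dots,\mathbf{w}_m$ are types that occur in $X_2$, then the word $v_0\mathbf{w}_1v_0\cdots v_0\mathbf{w}_mv_0$ is reduced: by $(\ast)$, each letter $u$ meets a letter outside $\Star(u)$ before it recurs. Hence every element of $X_{i_1}\cdots X_{i_n}$ is a reduced operator. Its last letter is $v_0$ if $i_n=1$ and lies outside $\Star(v_0)$ if $i_n=2$. In either case this letter is not in $\Gamma_i$, so $\E_i$ vanishes on $X_{i_1}\cdots X_{i_n}B$.
\end{proof}

\begin{lemma}\label{PingPong}
In the setting of Theorem \ref{Universal1}, the projections $p_1:=\kappa_1(Q_{v_0}^\perp)$ and $p_2:=\kappa_1(Q_{v_0})$ commute with the image of $B$ and satisfy \eqref{eq:Compression}.
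\end{lemma}

\begin{proof}
The first assertion holds because $Q_{v_0}$ commutes with $B$ in $\fA_1$. By \eqref{eq:Kernel}, it remains to show that $p_i\kappa_i(x)p_i=0$ for $x\in X_i$. For $i=1$ this is \eqref{eq:RankOne}.

For $i=2$, put $q_{v_0}:=p_2$ and $q_v:=\kappa_2(Q_v)$ for $v\neq v_0$. Then $q_vq_w=0$ for all $(v,w)\in E\Gamma^c$, and $q_v$ commutes with $\kappa_2(T_w)$ whenever $w\neq v_0$ is adjacent to $v$. Let $x=a_1\cdots a_n\in X_2$ have type $(u_1,\dots,u_n)$. Set $u_0:=u_{n+1}:=v_0$ and
\[
y_j:=\kappa_2(a_j\cdots a_n)q_{v_0}\quad(1\leq j\leq n),\qquad y_{n+1}:=q_{v_0}.
\]
We show by downward induction that $q_{u_j}y_{j+1}=0$ for $j=n,\dots,0$. Given $j$, choose $k$ as in $(\ast)$. Then $y_k=q_{u_k}y_k$. This is clear for $k=n+1$, and for $k\leq n$ the induction hypothesis and \eqref{eq:RankOne} give
\[
q_{u_k}^\perp y_k=q_{u_k}^\perp\kappa_2(a_k)q_{u_k}^\perp y_{k+1}=0.
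\]
As $u_j$ is adjacent to $u_{j+1},\dots,u_{k-1}$ and $(u_j,u_k)\in E\Gamma^c$, we obtain
\[
q_{u_j}y_{j+1}=\kappa_2(a_{j+1}\cdots a_{k-1})\,q_{u_j}q_{u_k}y_k=0.
\]
The case $j=0$ says that $p_2\kappa_2(x)p_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Universal1}]
By Lemma \ref{Freeness} and Lemma \ref{PingPong}, Proposition \ref{Extension} applies.
\end{proof}

As in \cite{Klisse25}, the second universal property follows from the first by induction. We state it in a form that shows where nuclearity is used.

\begin{theorem}\label{Universal2}
Let $\kappa_v:T_v\to D$, $v\in V\Gamma$, be unital $\ast$-homomorphisms into a unital C$^{\ast}$-algebra such that $\kappa_v$ and $\kappa_w$ have commuting images for $(v,w)\in E\Gamma$, and $\kappa_v(Q_v)\kappa_w(Q_w)=0$ for $(v,w)\in E\Gamma^c$. Suppose that for every clique $K$ the maps $(\kappa_v)_{v\in VK}$ extend to a $\ast$-homomorphism on $\bigotimes_{v\in VK}T_v$. Then the $\kappa_v$ extend to a $\ast$-homomorphism from $\fA_\Gamma$ onto the C$^{\ast}$-algebra generated by their images.

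The assumption on cliques is automatic if all the $A_v$ are nuclear.
\end{theorem}

\begin{proof}
We use induction on $\#V\Gamma$. If $\Gamma$ is complete, then $\fA_\Gamma=\bigotimes_vT_v$ and there is nothing to prove. Otherwise choose $v_0$ with $\Star(v_0)\neq\Gamma$. Both $\Gamma_1$ and $\Gamma_2$ have fewer vertices than $\Gamma$, so the maps $(\kappa_v)_{v\in V\Gamma_i}$ extend to $\fA_i$ for $i=1,2$. The two extensions agree on the generators of $B$, and Theorem \ref{Universal1} applies.

If the $A_v$ are nuclear, so are the $T_v$ by Lemma \ref{Vertex}. Their minimal and maximal tensor products then coincide, which gives the last assertion.
\end{proof}

\section{Applications to Nuclearity and Exactness}\label{sec:Applications}

Nuclearity and exactness both assert that certain $\ast$-homomorphisms exist on minimal tensor products. Proposition \ref{Extension} produces these homomorphisms.

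\begin{theorem}\label{Approximation}
The C$^{\ast}$-algebra $\fA_\Gamma$ is nuclear (resp.\ exact) precisely when all the $A_v$ are.
\end{theorem}

\begin{proof}
If $\fA_\Gamma$ has one of the two properties, then so does the range $T_v$ of $\E_{\{v\}}$, and hence so does $A_v$ by Lemma \ref{Vertex}.

For the converse we use induction on $\#V\Gamma$. If $\Gamma$ is complete, then $\fA_\Gamma=\bigotimes_vT_v$ and Lemma \ref{Vertex} applies. Otherwise choose $v_0$ with $\Star(v_0)\neq\Gamma$ and keep the notation of Subsection \ref{subsec:Universality}. By induction, $\fA_1$ and $\fA_2$ are nuclear (resp.\ exact). Put $P_1:=Q_{v_0}^\perp$ and $P_2:=Q_{v_0}$. Lemma \ref{PingPong}, applied to the inclusions $\fA_i\subseteq\fA_\Gamma$, shows that $P_iaP_i=\E(a)P_i$ for $a\in\fA_i$. In both cases below, the hypotheses of Proposition \ref{Extension} hold with $p_i$ the image of $P_i\otimes1$, since it suffices to check them on elementary tensors. Let $C$ be a unital C$^{\ast}$-algebra.

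\emph{Nuclearity}: We have canonical $\ast$-homomorphisms
\[
\fA_i\otimes C=\fA_i\otimes_{\max}C\longrightarrow\fA_\Gamma\otimes_{\max}C,\qquad i=1,2.
\]
By Proposition \ref{Extension} they extend to a $\ast$-homomorphism $\fA_\Gamma\otimes C\to\fA_\Gamma\otimes_{\max}C$, which is the identity on elementary tensors. So $\fA_\Gamma$ is nuclear.

\emph{Exactness}: For a proper closed ideal $J\subseteq C$ we have canonical $\ast$-homomorphisms
\[
\fA_i\otimes(C/J)=(\fA_i\otimes C)/(\fA_i\otimes J)\longrightarrow(\fA_\Gamma\otimes C)/(\fA_\Gamma\otimes J),\qquad i=1,2.
\]
By Proposition \ref{Extension} they extend to $\fA_\Gamma\otimes(C/J)$. The extension is inverse to the canonical surjection $(\fA_\Gamma\otimes C)/(\fA_\Gamma\otimes J)\to\fA_\Gamma\otimes(C/J)$. So $\fA_\Gamma$ is exact.
\end{proof}

\end{document}
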